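\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SU}{SU}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Twisting Raynaud bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the tensor product of Raynaud's bundle $R_n$ with a general vector bundle of any rank and degree, on every curve of genus $g\ge2$ and in every characteristic. In particular $R_n$ has an orthogonal bundle of rank $r$ if and only if $n$ divides $rg$ and $r\ge n$. This determines the exact level at which Raynaud's base points of the generalised theta series disappear. The case $n=2$ on a hyperelliptic curve is the conjecture of Eisenbud and Schreyer on Ulrich bundles, recently proven by Jung, Lee and Moon.
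\end{abstract}

\maketitle

\section{Introduction}

Two nonzero vector bundles $E,G$ on a smooth projective curve $C$ of genus $g\ge2$ are \emph{orthogonal} if $H^0(C,E\otimes G)=H^1(C,E\otimes G)=0$. By a theorem of Faltings \cite{faltings}, $E$ is semistable precisely when it is orthogonal to some $G$. Riemann--Roch prescribes the slope of $G$ but not its rank, and so we can ask: given $E$, which ranks occur?

Raynaud \cite{raynaud} discovered that integrality of the degree is not the only constraint. For each $n\ge1$ he used the Fourier--Mukai transform of $n$ times the theta divisor to construct a semistable bundle $R_n$, of rank $n^g$ and slope $g/n$, which receives a nonzero map from every line bundle of degree zero. The integrality condition for a bundle of rank $r$ to be orthogonal to $R_n$ is that $n$ divides $rg$, but if $n\ge 2$ divides $g$ then no line bundle is orthogonal to $R_n$. In this paper we answer the above question for all of Raynaud's bundles. We first describe two places where it arises.
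\vspace{0.2cm}

\textbf{Base points.} A bundle $G$ of the appropriate slope defines a generalised theta function on the moduli space containing $E$, and this function is nonzero at $E$ exactly when $G$ is orthogonal to $E$. Its level is proportional to the rank of $G$. Raynaud's bundles were the first examples of base points at level one, and Hein \cite{hein} showed that they can be used to detect all such base points. That they also give base points at higher levels was, as far as we know, first observed by Arinkin; see the survey \cite{popa}. In the other direction there is the general existence theorem for orthogonal bundles of Popa and Roth \cite{poparoth}. Their bound is quadratic in the rank of $E$, so for $R_n$ it grows exponentially with the genus.
\vspace{0.2cm}

\textbf{Ulrich bundles.} Let $X\subset\mathbb P^{2g+1}$ be a smooth intersection of two quadrics and $C$ the associated hyperelliptic curve. Eisenbud and Schreyer \cite{es} showed that Ulrich bundles of rank $r2^{g-2}$ on $X$ correspond to bundles of rank $r$ on $C$ orthogonal to a fixed bundle $\cF$. They constructed examples with $r=2$, and conjectured that every $r\ge2$ with $rg$ even occurs. For $g=2$ this was known by work of Cho, Kim and Lee \cite{ckl}, and the conjecture has recently been proven by Jung, Lee and Moon \cite{jlm}. Kuznetsov \cite{kuznetsov} found that in genus two the relevant bundle is $R_2$, and we check in Section \ref{section:quadrics} that this is so in every genus. The conjecture is therefore the hyperelliptic case of our question for $n=2$.
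\vspace{0.2cm}

\textbf{Results.} We work over an algebraically closed field $k$ of any characteristic, and $C$ is an arbitrary curve of genus $g\ge 2$. For a bundle $G$ of rank $r$ we set $\kappa(G)=-\chi(G)$, so that $\chi(G\otimes R_n)=n^{g-1}(rg-n\kappa(G))$.

\begin{theoremn}
Let $G$ be a general vector bundle on $C$ of rank $r$ with $\kappa(G)=\kappa$.
\begin{itemize}
\item[(i)] If $r\ge n$ then at most one of $H^0(G\otimes R_n)$ and $H^1(G\otimes R_n)$ is nonzero.
\item[(ii)] If $r<n$ then $h^1(G\otimes R_n)$ is the coefficient of $z^{\kappa-1}$ in the power series
\[
(1+z)^{\kappa-g}\,(n-r+nz)^g .
\]
\end{itemize}
There is a bundle of rank $r$ orthogonal to $R_n$ if and only if $n$ divides $rg$ and $r\ge n$.
\end{theoremn}

It follows that over $\mathbb C$ the bundle $R_n$ is a base point of the theta series of level $s$ if and only if $s<\gcd(n,g)$ (Corollary \ref{cor:basepoints}). In the smallest rank $r=n$ we describe all the orthogonal bundles: they are those of the right degree with no line subbundle of degree $\ge0$, whose determinant avoids a certain theta divisor (Corollary \ref{cor:minimal}).

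The closest earlier result is \cite{jlm}, and we claim no priority for the case treated there. To our knowledge the ranks of the bundles orthogonal to $R_n$ have not previously been determined for $n\ge3$ in general genus.

\section{Fundamentals}\label{section:fundamentals}

Fix $x_0\in C$. Let $J=\Pic^0(C)$ with its principal polarisation $\theta$, let $\hat J=\Pic^0(J)$, and let $p,q$ be the projections from $C\times J$ to $C$ and $J$. We write $P$ for the Poincar\'e bundle on $C\times J$ which is trivial on $\{x_0\}\times J$, and $P_x\in\hat J$ for its restriction to $\{x\}\times J$. The sets
\[
W_b=\{P_{x_1}\otimes\cdots\otimes P_{x_b}\mid x_1,\dots,x_b\in C\}\subseteq\hat J\qquad(b\ge0)
\]
are closed and irreducible of dimension at most $b$, and they contain $\cO_J$. We put $W_b=\emptyset$ for $b<0$.

The stack of bundles of given rank and degree on $C$ is irreducible, and its general member is stable. By semicontinuity, a cohomology group vanishes for the general bundle as soon as it vanishes for one.

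\begin{definition}
The \emph{Fourier--Mukai transform} \cite{mukai} of a coherent sheaf $G$ on $C$ is the perfect complex $\Phi(G)=Rq_*(p^*G\otimes P)$ on $J$. We set $\Delta(G)=(\det\Phi(G))^{-1}$.
\end{definition}

Grothendieck--Riemann--Roch gives, up to numerical equivalence,
\begin{equation}\label{eq:ch}
\ch\Phi(G)=-\kappa(G)-\rk(G)\,\theta,
\end{equation}
see \cite[VIII.2]{acgh}. So $\Delta(G)$ has class $\rk(G)\theta$. It depends only on the rank and determinant of $G$. If $\tau_\alpha$ denotes translation by $\alpha\in J$ then $(1\times\tau_\alpha)^*P\cong P\otimes p^*\alpha$, and hence $\Delta(G\otimes\alpha)\cong\tau_\alpha^*\Delta(G)$.

\begin{definition}
Let $\cL$ be a line bundle on $J$ of class $n\theta$, where $n\ge1$. The associated \emph{Raynaud bundle} is
\[
R=R_n=\big(p_*(P^{-1}\otimes q^*\cL)\big)^\vee\cong Rp_*(P\otimes q^*\cL^{-1})[g].
\]
\end{definition}

We fix $n$ and $\cL$ throughout. The bundle $R$ has rank $n^g$. Replacing $\cL$ by $\tau_\alpha^*\cL$ replaces $R$ by $R\otimes\alpha^{-1}$, and in particular $R\otimes\eta\cong R$ if $\eta\in J$ is $n$-torsion. The projection formula and Serre duality on $J$ give isomorphisms, natural in $G$,
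\begin{equation}\label{eq:duality}
H^i(C,G\otimes R)^\vee\cong\mathbb H^{-i}(J,\Phi(G)^\vee\otimes\cL).
\end{equation}
Together with \eqref{eq:ch} this yields
\begin{equation}\label{eq:chi}
\chi(G\otimes R)=n^{g-1}\big(g\rk(G)-n\kappa(G)\big).
\end{equation}

\begin{definition}
A vector bundle $G$ is \emph{negative} if $H^0(G\otimes\alpha)=0$ for all $\alpha\in J$, that is, if it has no line subbundle of degree $\ge0$. In this case $\Phi(G)=N(G)[-1]$ for a vector bundle $N(G)$ of rank $\kappa(G)$, the \emph{Picard bundle} of $G$.
\end{definition}

\begin{lemma}[Raynaud]\label{lemma:raynaud}
If $G$ is not negative then $H^0(G\otimes R)\ne0$.
\end{lemma}
\begin{proof}
Evaluation of sections at $\alpha\in J$ is a map $R^\vee\to\alpha^{-1}$, which is nonzero for general $\alpha$. By semicontinuity $H^0(\alpha^{-1}\otimes R)\neq0$ for all $\alpha$, and $G$ contains some $\alpha^{-1}$.
\end{proof}

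Given any bundle $G$, choose a reduced divisor $D>0$ such that $G(-D)$ is negative. The sequence $0\to G(-D)\to G\to G|_D\to0$ shows that $\Phi(G)$ is represented by a complex of vector bundles in degrees $0$ and $1$,
\begin{equation}\label{eq:presentation}
A(G)=\bigoplus_{x\in D}G|_x\otimes P_x\lto B(G)=N(G(-D)).
\end{equation}
The kernel of this map on the fibre over $\alpha\in J$ is $H^0(G\otimes\alpha)$. On bundles for which $G(-D)$ is negative the complex \eqref{eq:presentation} is an exact functor of $G$.

\section{Outline}\label{section:outline}

Suppose that $G$ is negative of rank $r$. By \eqref{eq:duality} the space $H^0(G\otimes R)$ is dual to $H^1$ of
\[
N(G)^\vee\otimes\cL\cong\textstyle\bigwedge^{\kappa(G)-1}N(G)\otimes\cL\otimes\Delta(G)^{-1}.
\]
The line bundle $\cL\otimes\Delta(G)^{-1}$ has class $(n-r)\theta$. So for $r\le n$ what we need is a vanishing theorem for exterior powers of Picard bundles, which we prove in Section \ref{section:picard}. For $r>n$ this line bundle is anti-ample and the argument fails, while direct sums only produce orthogonal bundles whose rank is a multiple of $n$.

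Instead we arrange $r$ line bundles in a circle and deform their direct sum, so that each is extended by the ones which follow it. A section of the deformed bundle tensored with $R$ has a leading term in one of the line bundles, and this term must lift through the iterated extension formed by that line bundle and the next $n-1$. The extension has rank $n$, so we are back in the good range. However it is not negative, and its tensor product with $R$ does have sections. In Sections \ref{section:chains} and \ref{section:general} we show that none of these has a nonzero leading term. The circle is closed in Section \ref{section:cycles}. We deal with the ranks $r\le n$ in Section \ref{section:small}, and with intersections of quadrics in Section \ref{section:quadrics}.

\section{Exterior powers of Picard bundles}\label{section:picard}

Pareschi and Popa \cite{pp} prove vanishing theorems for tensor powers of Picard bundles and apply them through Eagon--Northcott complexes. We need a version for exterior powers which is valid in all characteristics.

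\begin{definition}
Let $M$ be a line bundle on $J$ and $\ell\ge1$. The pair $(M,\ell)$ is \emph{admissible} if either $M$ is ample, or $M\in\hat J$ and $M^{-1}\notin W_{g-\ell}$.
\end{definition}

An admissible pair has the following properties:
\begin{itemize}
\item[(a)] $H^\ell(J,M)=0$;
\item[(b)] $(M\otimes P_x,\ell+1)$ is admissible for every $x\in C$;
\item[(c)] $(M\otimes P_x,\ell)$ is admissible for all but finitely many $x\in C$.
\end{itemize}
Here (a) holds because a nontrivial element of $\hat J$ has no cohomology, (b) is immediate, and (c) holds because the condition is open in $x$ and is satisfied at $x_0$.

\begin{lemma}\label{lemma:vanishing}
If $G_1,\dots,G_m$ are negative, $c_1,\dots,c_m\ge0$ and $(M,\ell)$ is admissible, then
\[
H^\ell\big(J,\textstyle\bigwedge^{c_1}N(G_1)\otimes\cdots\otimes\bigwedge^{c_m}N(G_m)\otimes M\big)=0.
\]
\end{lemma}
\begin{proof}
We use induction on $\sum c_i$, the case $\sum c_i=0$ being (a). Suppose that $c=c_1\ge1$, let $Y$ be the tensor product of the remaining exterior powers, and for $G$ negative set
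\[
h(G)=H^\ell\big(J,\textstyle\bigwedge^cN(G)\otimes Y\otimes M\big).
\]
If $G'\subset G$ has quotient $k(x)$ then $G'$ is negative and $0\to P_x\to N(G')\to N(G)\to0$ is exact. Hence so is
\[
0\lto P_x\otimes\textstyle\bigwedge^{c-1}N(G)\lto\bigwedge^cN(G')\lto\bigwedge^cN(G)\lto0 .
\]
By induction and (b) the map $h(G')\to h(G)$ is surjective. By induction and (c) it is bijective unless $x$ belongs to a finite set $\Sigma$, which does not depend on $G$.

Let $H$ be a very ample line bundle on $C$. A nonzero section $s$ of $H$ gives an injection $G\otimes H^{-1}\to G$, which is a composite of inclusions of colength one. So $h(s):h(G\otimes H^{-1})\to h(G)$ is surjective. It is bijective if $s$ has no zero on $\Sigma$. The two spaces therefore have the same dimension $d$, and $h(s)$ is bijective for every $s\ne0$.

Since $N$ is a $k$-linear functor, $h(s)$ is a homogeneous polynomial of degree $c$ in $s$. Thus $\det h(s)$ is a form of degree $cd$ on $H^0(H)$ with no nontrivial zero. As $h^0(H)\ge2$ this forces $d=0$.
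\end{proof}

\section{Chains and broken sections}\label{section:chains}

\begin{definition}
A \emph{chain} is a vector bundle $G$ with a filtration by subbundles
\[
G=G_1\supsetneq G_2\supsetneq\cdots\supsetneq G_{m+1}=0 .
\]
We write $G_{[i,j]}=G_i/G_{j+1}$ and call $E_j=G_{[j,j]}$ the $j$-th \emph{link}. A \emph{broken section} consists of a line bundle $\alpha\in J$, a partition of $\{1,\dots,m\}$ into intervals, and for each interval $[i,j]$ of the partition a section of $G_{[i,j]}\otimes\alpha$ whose image in $E_i\otimes\alpha$ is nonzero.
\end{definition}

\begin{proposition}\label{prop:key}
Let $G$ be a chain of rank at most $n$ with no broken section. If $\rk G=n$, suppose also that $\Delta(G)\otimes\cL^{-1}\notin W_{g-1}$. Then the map
\[
H^0(C,G\otimes R)\lto H^0(C,E_1\otimes R)
\]
is zero.
\end{proposition}

The proof occupies the rest of this section. It compares graded pieces of a Koszul complex by bounding the weights in its local cohomology, a technique familiar from the variation of GIT quotients \cite{hl}.

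Choose $D$ so that every $E_j(-D)$ is negative. Then the same is true of every $G_{[i,j]}(-D)$. Put
\[
V^j=A(G_{[1,j]})^\vee,\quad F^j=B(G_{[1,j]})^\vee,\quad V_j=A(E_j)^\vee,\quad F_j=B(E_j)^\vee,
\]
and $a_j=\rk V_j$. The $V^j$ and $F^j$ are increasing filtrations by subbundles, with graded pieces $V_j$ and $F_j$. The dual $\psi:F^m\to V^m$ of \eqref{eq:presentation} respects them, and $[F^j\to V^j]$ in degrees $-1,0$ represents $\Phi(G_{[1,j]})^\vee$. Splitting the filtrations on the vector spaces $G|_x$ for $x\in D$, we identify $V^j$ with $V_1\oplus\cdots\oplus V_j$.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb Z^m$, and grade $T=\cO_J[t_2,\dots,t_m]$ by giving $t_j$ the weight $\varepsilon_j-\varepsilon_{j-1}$. Place $F^m$ in weight $\varepsilon_1$ and let $\tilde F\subseteq F^m\otimes T$ be the Rees module, generated over $T$ by the sheaves $t_2\cdots t_j\,F^j$ for $1\le j\le m$. It has a filtration with quotients $F_j\otimes T$, where $F_j$ has weight $\varepsilon_j$. In the same way we define $\tilde V=\bigoplus_jV_j\otimes T$, and $\psi$ induces $\tilde\psi:\tilde F\to\tilde V$. Set
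\[
S=\Sym_T\tilde V=T\otimes\Sym V_1\otimes\cdots\otimes\Sym V_m,\qquad K=\textstyle\bigwedge_T\tilde F\otimes_TS,
\]
where $K$ is the Koszul complex of $\tilde\psi$, with $\bigwedge^b\tilde F$ in cohomological degree $-b$. Its part of weight $\varepsilon_j$ is $K_{\varepsilon_j}=[F^j\to V^j]$, and multiplication by $t_2\cdots t_m$ is the inclusion
\begin{equation}\label{eq:inclusion}
K_{\varepsilon_1}\lto K_{\varepsilon_m}.
\end{equation}
By \eqref{eq:duality} we have to show that \eqref{eq:inclusion} induces zero on $\mathbb H^0(J,-\otimes\cL)$.

Consider the ideals $\mathfrak a_1=(V_1)$ and $\mathfrak a_j=(t_j,V_j)$ for $j\ge2$ in $S$.

\begin{lemma}\label{lemma:support}
If $G$ has no broken section then the cohomology of $K$ is supported on the union of the zero loci of $\mathfrak a_1,\dots,\mathfrak a_m$.
\end{lemma}
\begin{proof}
A closed point of the relative spectrum of $S$ is a triple $(\alpha,t,v)$ with $\alpha\in J$, $t\in k^{m-1}$ and $v=(v_j)\in\bigoplus_jA(E_j)|_\alpha$. The complex $K$ is exact there unless $\tilde\psi^\vee(v)=0$. Split the filtration on $F^m$ near $\alpha$ and let $\psi_{ij}:F_j\to V_i$, for $i\le j$, be the blocks of $\psi$. The blocks of $\tilde\psi$ are $t_{i+1}\cdots t_j\psi_{ij}$.

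Partition $\{1,\dots,m\}$ into intervals by starting a new interval at each $j$ with $t_j=0$. After rescaling the summands, $\tilde\psi^\vee$ at $(\alpha,t)$ becomes the direct sum over these intervals $[i,j]$ of the maps \eqref{eq:presentation} for $G_{[i,j]}$. So an element $v$ of its kernel gives a section of each $G_{[i,j]}\otimes\alpha$, whose image in $E_i\otimes\alpha$ is nonzero if $v_i\ne0$. Off the zero loci of the $\mathfrak a_j$ we have $v_i\ne0$ at the start of every interval, and this would be a broken section.
\end{proof}

For $I\subseteq\{1,\dots,m\}$ let $\Gamma_I$ be the derived local cohomology functor on graded $S$-modules for the ideal $\sum_{j\in I}\mathfrak a_j$. Locally on $J$ this ideal is generated by
\[
c_I=\sum_{j\in I}a_j+|I\setminus\{1\}|
\]
of the variables of $S$. Hence $\Gamma_IK=K\otimes_SH_I[-c_I]$, where $H_I$ is the usual module of inverse polynomials in those variables. In each weight, $\Gamma_IK$ is therefore an iterated extension of vector bundles
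\begin{equation}\label{eq:piece}
t_2^{q_2}\cdots t_m^{q_m}\bigotimes_{j=1}^m\big(\textstyle\bigwedge^{b_j}F_j\otimes U_j\big),\qquad
U_j=\begin{cases}(\det V_j\otimes\Sym^{\gamma_j}V_j)^\vee& j\in I,\\ \Sym^{\gamma_j}V_j& j\notin I,\end{cases}
\end{equation}
placed in cohomological degree $c_I-\sum b_j$. Here $b_j,\gamma_j\ge0$, and for $j\ge2$ we have $q_j<0$ if and only if $j\in I$.

Put $\nu_j=b_j-a_j-\gamma_j$ for $j\in I$, and $\nu_j=b_j+\gamma_j\ge0$ for $j\notin I$. With the convention $q_{m+1}=0$, the weight $w$ of \eqref{eq:piece} is determined by
\begin{equation}\label{eq:weights}
\sigma_j:=\nu_1+\cdots+\nu_j=w_1+\cdots+w_j+q_{j+1}\qquad(1\le j\le m).
\end{equation}

\begin{lemma}\label{lemma:weights}
\begin{itemize}
\item[(i)] If $I$ is nonempty and $1\notin I$ then $(\Gamma_IK)_{\varepsilon_m}=0$.
\item[(ii)] If $1\in I$ then $(\Gamma_IK)_{\varepsilon_1}=0$ unless $I=\{1,\dots,j\}$ for some $j$. In that case $(\Gamma_IK)_{\varepsilon_1}[j-1]$ is a finite iterated extension of complexes of the form
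\begin{equation}\label{eq:goodpiece}
\Big(\bigotimes_{i\le j}{\textstyle\bigwedge^{c_i}}B(E_i)\Big)\otimes P_{x_1}\otimes\cdots\otimes P_{x_\gamma}\otimes\Delta(G_{[1,j]})^{-1}\,[1+\gamma],
\end{equation}
with $\gamma\ge0$ and $x_1,\dots,x_\gamma\in D$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $i\ge2$ be the smallest element of $I$. In weight $\varepsilon_m$, equation \eqref{eq:weights} gives $\sigma_{i-1}=q_i<0$. This is impossible, since $\nu_1,\dots,\nu_{i-1}\ge0$.

(ii) In weight $\varepsilon_1$ we have $\sigma_l=1+q_{l+1}$ for all $l$. Let $j$ be maximal with $\{1,\dots,j\}\subseteq I$. Then $q_{j+1}\ge0$, so $\sigma_j\ge1$. If $I$ had a further element, the smallest such $i$ would satisfy
\[
1\le\sigma_j\le\sigma_{i-1}=1+q_i\le0 .
\]
So $I=\{1,\dots,j\}$. Now $1\le\sigma_j\le\sigma_m=1$ shows that $b_l=\gamma_l=0$ for $l>j$, and that
\[
\sum_{i\le j}b_i=\sum_{i\le j}a_i+\gamma+1,\qquad\text{where }\gamma=\sum_{i\le j}\gamma_i .
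\]
The $b_i$ are bounded and the $q_i$ are determined by \eqref{eq:weights}, so only finitely many bundles \eqref{eq:piece} occur. After the shift by $j-1$ each lies in degree $c_I-\sum b_i-(j-1)=-1-\gamma$. Finally
\[
\textstyle\bigwedge^{b_i}F_i\otimes(\det V_i)^\vee\cong\bigwedge^{\rk F_i-b_i}B(E_i)\otimes\Delta(E_i)^{-1},
\]
and $(\Sym^{\gamma_i}V_i)^\vee$ is a direct sum of tensor products of $\gamma_i$ line bundles $P_x$ with $x\in D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\Lambda_j$ be the localisation away from the zero locus of $\mathfrak a_j$, so that there is a triangle $\Gamma_{\{j\}}\to1\to\Lambda_j$. All these functors commute with one another, and $\Gamma_I$ is the composite of the $\Gamma_{\{j\}}$ for $j\in I$. Put $K'=\Lambda_2\cdots\Lambda_mK$.

The cone of $K\to K'$ is an iterated extension of the complexes $\Gamma_IK[\,|I|\,]$ for nonempty $I\subseteq\{2,\dots,m\}$. By Lemma \ref{lemma:weights}(i) the map $K_{\varepsilon_m}\to K'_{\varepsilon_m}$ is an isomorphism in the derived category of $J$. Since $K\to K'$ commutes with multiplication by $t_2\cdots t_m$, the inclusion \eqref{eq:inclusion} factors through $K'_{\varepsilon_1}$. It is therefore enough to prove that $\mathbb H^0(J,K'_{\varepsilon_1}\otimes\cL)=0$.

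By Lemma \ref{lemma:support} we have $\Lambda_1K'=0$. So $K'\cong\Gamma_{\{1\}}K'$ is an iterated extension of the complexes $\Gamma_IK[\,|I|-1]$ with $1\in I$, and $K'_{\varepsilon_1}$ is an iterated extension of complexes \eqref{eq:goodpiece}. Set $M_j=\cL\otimes\Delta(G_{[1,j]})^{-1}$. The pair $(M_j,1)$ is admissible: if $\rk G_{[1,j]}<n$ then $M_j$ is ample, and otherwise this is our hypothesis. By property (b) the pair $(M_j\otimes P_{x_1}\otimes\cdots\otimes P_{x_\gamma},\,1+\gamma)$ is admissible. Lemma \ref{lemma:vanishing} now says that $\mathbb H^0(J,-\otimes\cL)$ vanishes on each complex \eqref{eq:goodpiece}.
\end{proof}

\section{General chains of line bundles}\label{section:general}

A chain has \emph{type} $(\kappa_1,\dots,\kappa_m)$ if its links are line bundles $L_j$ with $\kappa(L_j)=\kappa_j$, that is, of degree $d_j=g-1-\kappa_j$. The chains of a given type form an algebraic stack of finite type. This stack is irreducible, because all such chains occur in a family over an irreducible variety $\Pi$, built as follows. Start with $\Pic^{d_m}(C)$. Having parametrised $G_{i+1}$, take the product with $\Pic^{d_i}(C)$, and then the total space of the vector bundle of principal parts at $x_0$, of a fixed large order, of sections of $L_i^{-1}\otimes G_{i+1}$. Its fibres surject onto $\Ext^1(L_i,G_{i+1})$.

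We may thus speak of a general chain of a given type. Any construction which is surjective on chains, such as passing to a subquotient $G_{[i,j]}$, takes general chains to general chains.

\begin{lemma}\label{lemma:nobroken}
If $\kappa_1+\cdots+\kappa_m\ge g$ then a general chain of type $(\kappa_1,\dots,\kappa_m)$ has no broken section.
\end{lemma}
\begin{proof}
Fix $\alpha\in J$ and a partition, and let $[i,j]$ be one of its intervals. Fix also the parameters defining $G_{i+1}$, and consider the choice of $L_i$ and of the extension. Up to a scalar, a nonzero section of $L_i\otimes\alpha$ is an effective divisor of degree $d_i$, and this divisor determines $L_i$. The section lifts to $G_{[i,j]}\otimes\alpha$ if and only if the extension class lies in the kernel of the composite
\[
\Ext^1(L_i,G_{i+1})\lto\Ext^1(L_i,G_{[i+1,j]})\lto H^1(G_{[i+1,j]}\otimes\alpha).
\]
Both maps are surjective, and the target has dimension at least $\kappa_{i+1}+\cdots+\kappa_j$. So at this stage of the construction of $\Pi$, the existence of such a section is a condition of codimension at least
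\[
(g-d_i)+\kappa_{i+1}+\cdots+\kappa_j=1+\kappa_i+\cdots+\kappa_j .
\]
Different intervals impose their conditions at different stages. Hence the chains having a broken section with the given $\alpha$ and partition form a subset of codimension at least $1+\sum\kappa_l>g$ in $\Pi$. There are finitely many partitions and $\dim J=g$.
\end{proof}

\begin{proposition}\label{prop:windows}
Let $G$ be a general chain of type $(\kappa_1,\dots,\kappa_n)$.
\begin{itemize}
\item[(i)] If $\sum\kappa_j\ge g$ then $H^0(G\otimes R)\to H^0(L_1\otimes R)$ is zero.
\item[(ii)] If $\sum\kappa_j\le g$ then $H^1(L_n\otimes R)\to H^1(G\otimes R)$ is zero.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Since $\Delta(L_1)$ is a principal polarisation, $\Delta(G)\otimes\cL^{-1}$ takes every value in $\hat J$ as $L_1$ varies. So the claim follows from Lemma \ref{lemma:nobroken} and Proposition \ref{prop:key}.

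(ii) Let $e=g-\sum\kappa_j$, and let $G^-\subseteq G$ be the preimage of $L_1(-ex_0)\subseteq L_1$. The construction $G\mapsto G^-$ is surjective on chains, as $\Ext^1(L_1,G_2)\to\Ext^1(L_1(-ex_0),G_2)$ is surjective. Moreover $H^1(-\otimes R)$ of the last link of $G^-$ surjects onto $H^1(L_n\otimes R)$. So the claim for $G^-$ implies the claim for $G$, and we may assume that $\sum\kappa_j=g$.

Extend the $\kappa_j$ to an $n$-periodic sequence. Write $h^0[i,j]$, $h^1[i,j]$ and $\chi[i,j]$ for the invariants of $G'\otimes R$, where $G'$ is a general chain of type $(\kappa_i,\dots,\kappa_j)$. By \eqref{eq:chi} and (i) we have
\[
h^1[i,i+n-1]=h^0[i,i+n-1]=h^0[i+1,i+n-1].
\]
For the type $(\kappa_i,\dots,\kappa_{i+n-1})$, the rank of the map in (ii) is therefore
\begin{align*}
\delta_i&=h^1[i,i+n-1]-h^1[i,i+n-2]\\
&=h^0[i+1,i+n-1]-h^0[i,i+n-2]+\chi[i,i+n-2].
\end{align*}
Sum over $1\le i\le n$. The terms $h^0$ cancel by periodicity, and the Euler characteristics add up to $(n-1)\chi[1,n]=0$. Since each $\delta_i\ge0$, they all vanish.
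\end{proof}

\section{From chains to cycles}\label{section:cycles}

\begin{theorem}\label{theorem:large}
Let $G$ be a general bundle of rank $r\ge n$ with $\kappa(G)=\kappa$. If $n\kappa\ge rg$ then $H^0(G\otimes R)=0$, and if $n\kappa\le rg$ then $H^1(G\otimes R)=0$.
\end{theorem}
\begin{proof}
The sequence $\kappa_i=\lfloor i\kappa/r\rfloor-\lfloor(i-1)\kappa/r\rfloor$ is $r$-periodic, and any $r$ consecutive terms add up to $\kappa$. Any $n$ consecutive terms add up to $\lfloor n\kappa/r\rfloor$ or $\lceil n\kappa/r\rceil$. So these sums are all $\ge g$ in the first case of the theorem, and all $\le g$ in the second.

Choose general line bundles $L_1,\dots,L_r$ with $\kappa(L_i)=\kappa_i$ and extend them $r$-periodically. We identify $(L_1\oplus\cdots\oplus L_r)[u]$ with $\bigoplus_{i\ge1}L_i$, where $u$ acts by shifting the index by $r$. Cover $C$ by two affine open sets with intersection $U$. For $1\le i\le r$ and $i<j<i+n$ choose a map $c_{ij}:L_i|_U\to L_j|_U$. Extend it to a $k[u]$-linear endomorphism of $\bigoplus_{l\ge1}L_l|_U$ which vanishes on the $L_l$ with $l\not\equiv i\bmod r$. As $0<j-i<r$, this endomorphism has square zero.

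The product of the $1+c_{ij}$, in a fixed order, is thus an automorphism. Using it as a transition function we obtain a vector bundle on $C\times\mathbb A^1$, whose fibres over $\mathbb A^1$ have rank $r$ and Euler characteristic $-\kappa$. Let $\cG$ be its direct image on $C$. The transition function preserves each $\bigoplus_{l\ge i}L_l$, so there is a filtration $\cG=\cG_1\supset\cG_2\supset\cdots$ with
\[
\cG_i/\cG_{i+1}=L_i,\qquad\cG_{i+r}=u\,\cG_i,\qquad\textstyle\bigcap_i\cG_i=0 .
\]

We claim that the $c_{ij}$ can be chosen so that Proposition \ref{prop:windows} applies to every chain $\cG_i/\cG_{i+n}$. By periodicity it suffices to consider $1\le i\le r$. Fix such an $i$. Since $n\le r$, distinct pairs of indices in $[i,i+n-1]$ are distinct modulo simultaneous translation by $r$, so the corresponding maps $c$ may be chosen independently. A chain splits on each of the two affine open sets, and every unipotent triangular matrix is a product of elementary matrices in any prescribed order. Hence every chain with links $L_i,\dots,L_{i+n-1}$ occurs as $\cG_i/\cG_{i+n}$ for some tuple $c$.

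As the line bundles are general, some tuple therefore puts $\cG_i/\cG_{i+n}$ in the dense open substack where Proposition \ref{prop:windows} holds. Take a finite-dimensional vector space of tuples containing one such tuple for each $i$. On this space the $r$ conditions are open and nonempty, so they can be met simultaneously. This proves the claim.

Suppose that $n\kappa\ge rg$. A nonzero section of $\cG\otimes R$ would lie in $\cG_i\otimes R$ but not in $\cG_{i+1}\otimes R$ for some $i$. Its image in $(\cG_i/\cG_{i+n})\otimes R$ would then contradict Proposition \ref{prop:windows}(i). So $H^0(\cG\otimes R)=0$.

Suppose that $n\kappa\le rg$. Let $Q=H^1(\cG\otimes R)$, a finitely generated $k[u]$-module, and let $Q_j\subseteq Q$ be the image of $H^1(\cG_j\otimes R)$. By Proposition \ref{prop:windows}(ii) the map $H^1(\cG_{i+n-1}\otimes R)\to H^1((\cG_i/\cG_{i+n})\otimes R)$ is zero, and hence $Q_{i+n-1}=Q_{i+n}$ for all $i\ge1$. In particular
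\[
uQ=Q_{r+1}=Q_{2r+1}=u^2Q,
\]
so $Q$ is a torsion module.

In either case, flat base change shows that the cohomology group in question vanishes at the generic point of $\mathbb A^1$. It therefore vanishes at a general closed point, and so for the general bundle.
\end{proof}

\section{Small ranks and base points}\label{section:small}

A chain with one link has no broken section exactly when it is negative. So Proposition \ref{prop:key} and Lemma \ref{lemma:raynaud} give a criterion which applies to every bundle of small rank.

\begin{theorem}\label{theorem:every}
Let $G$ be a bundle of rank at most $n$. If $\rk G=n$, suppose that $\Delta(G)\otimes\cL^{-1}\notin W_{g-1}$. Then $H^0(G\otimes R)=0$ if and only if $G$ is negative.
\end{theorem}

For general bundles we can compute the dimensions.

\begin{theorem}\label{theorem:small}
Let $G$ be a general bundle of rank $r<n$ with $\kappa(G)=\kappa$. Then $h^1(G\otimes R)$ is the coefficient of $z^{\kappa-1}$ in $(1+z)^{\kappa-g}(n-r+nz)^g$.
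\end{theorem}
\begin{proof}
Write $A\to B$ for \eqref{eq:presentation}, and let $\mathcal K$ be the kernel of the dual map $\psi:B^\vee\to A^\vee$. By \eqref{eq:duality} we have $h^1(G\otimes R)=h^0(\mathcal K\otimes\cL)$. If $\kappa\le0$ then $H^1(G)=0$, so $A\to B$ is generically surjective and $\mathcal K=0$, as required.

Suppose that $\kappa\ge1$. If $s$ is a nonzero section of a bundle $G'$, then evaluation at $s$ gives a surjection $H^1(\sEnd G')\to H^1(G')$. So the stack of pairs $(G',s)$ is smooth, and its dimension is $\kappa$ less than that of the stack of bundles. Since $s$ can be rescaled, the bundles with a nonzero section have codimension at least $\kappa+1$. Consequently, for general $G$ the set $\{\alpha\mid H^0(G\otimes\alpha)\ne0\}$ has codimension at least $\kappa+1$ in $J$.

This is the locus where $\psi$ is not surjective, and $\rk B-\rk A=\kappa$. So the Buchsbaum--Rim complex of $\psi$ is a resolution \cite[Theorem A2.10]{eisenbud}. It gives a finite left resolution of $\mathcal K$ by the bundles
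\[
\textstyle\bigwedge^{\kappa-1-\gamma}B\otimes(\Sym^\gamma A^\vee)^\vee\otimes\Delta(G)^{-1}\qquad(0\le\gamma\le\kappa-1).
\]
As $\cL\otimes\Delta(G)^{-1}$ is ample, Lemma \ref{lemma:vanishing} shows that $\mathcal K\otimes\cL$ has no higher cohomology. Its class in K-theory is $\lambda^{\kappa-1}([B]-[A])\cdot[\cL\otimes\Delta(G)^{-1}]$.

By \eqref{eq:ch} the $j$-th Adams operation applied to $[B]-[A]$ has Chern character $\kappa+jr\theta$. Hence
\[
\sum_{c\ge0}z^c\ch\lambda^c([B]-[A])=(1+z)^\kappa\exp\Big(\frac{rz}{1+z}\,\theta\Big).
\]
Multiplying by $e^{(n-r)\theta}$ and integrating over $J$ gives $(1+z)^{\kappa-g}(n-r+nz)^g$.
\end{proof}

The next statement completes the proof of the theorem in the introduction.

\begin{corollary}\label{cor:orthogonal}
There is a bundle of rank $r$ orthogonal to $R_n$ if and only if $n$ divides $rg$ and $r\ge n$. In this case the general stable bundle of rank $r$ and slope $g-1-g/n$ is orthogonal to $R_n$.
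\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{theorem:large}. Conversely let $G$ be orthogonal to $R$. Then $\kappa(G)=rg/n$ by \eqref{eq:chi}, and $G$ is negative by Lemma \ref{lemma:raynaud}. By \eqref{eq:ch} the total Chern class of the vector bundle $N(G)$ is $e^{r\theta}$. So $c_g(N(G))\neq0$, and the rank $rg/n$ of $N(G)$ is at least $g$.
\end{proof}

\begin{corollary}\label{cor:minimal}
A bundle $G$ of rank $n$ is orthogonal to $R_n$ if and only if $\kappa(G)=g$, $G$ is negative, and $\Delta(G)\otimes\cL^{-1}\notin W_{g-1}$.
\end{corollary}
\begin{proof}
In view of Theorem \ref{theorem:every} and Lemma \ref{lemma:raynaud}, it only remains to show that the last condition is necessary. Let $G$ be orthogonal to $R$. The map $f(\alpha)=\Delta(G\otimes\alpha)\otimes\cL^{-1}$ is a translate of the isogeny $J\to\hat J$ defined by $n\theta$, so its fibres are the cosets of the $n$-torsion subgroup.

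The set $Z=\{\alpha\mid H^0(G\otimes\alpha\otimes R)\ne0\}$ is the zero locus of a nonzero section of the ample line bundle $\Delta(G\otimes R)$, so it has dimension $g-1$. By Theorem \ref{theorem:every} we have $f(Z)\subseteq W_{g-1}$, and hence $f(Z)=W_{g-1}$. Since $R\otimes\eta\cong R$ for $n$-torsion $\eta$, it follows that $Z=f^{-1}(W_{g-1})$. But $\cO_C\notin Z$.
\end{proof}

Now let $k=\mathbb C$, and let $\mathcal D$ be the ample generator of the Picard group of the moduli space $\SU_C(n^g,\det R_n)$ of semistable bundles. A bundle $G$ of slope $g-1-g/n$ has rank $sn/\gcd(n,g)$ for some integer $s\ge1$. It defines a section of $\mathcal D^s$ which is nonzero exactly at the bundles orthogonal to $G$ \cite{dn}. By the strange duality theorem \cite{belkale,mo} these sections span $H^0(\mathcal D^s)$. So Corollary \ref{cor:orthogonal} gives

\begin{corollary}\label{cor:basepoints}
The bundle $R_n$ is a base point of $|\mathcal D^s|$ if and only if $s<\gcd(n,g)$.
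\end{corollary}

\section{Intersections of two quadrics}\label{section:quadrics}

In this section the characteristic is not $2$. Let $X\subset\mathbb P^{2g+1}$ be a smooth intersection of two quadrics, and $C$ the double cover of the pencil branched over its $2g+2$ singular members. We use the following facts from \cite[Theorem 1.1 and \S4]{es}.

The even Clifford algebra of the pencil is a sheaf of algebras $\mathcal C=\bigoplus L_I$ on $C$. Here $I$ runs over the even subsets of $\{1,\dots,2g+2\}$ modulo complements, and $L_I$ is the corresponding $2$-torsion line bundle. Multiplication identifies $L_I\otimes L_{I'}$ with the summand indexed by the symmetric difference, and sections of $L_I$ and $L_{I'}$ commute up to the sign $(-1)^{|I\cap I'|}$. There is a bundle $\cF$ of rank $2^g$ and degree $g2^{g-1}$ with $\mathcal C\cong\sEnd\cF$. Ulrich bundles on $X$ correspond to the bundles $G$ orthogonal to $\cF$, and if $G$ has rank $r$ then the Ulrich bundle has rank $r2^{g-2}$.

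\begin{proposition}
The bundle $\cF$ is a Raynaud bundle $R_2$, for a suitable choice of $\cL$.
\end{proposition}
\begin{proof}
Start with any $\cL$ of class $2\theta$. For a $2$-torsion point $\eta$, pulling back sections along $\tau_\eta$ gives an isomorphism $R\otimes\eta\cong R$, and so a line subbundle $\mathcal E_\eta\cong\eta$ of $\sEnd R$. On the fibre $H^0(J,P_x^{-1}\otimes\cL)^\vee$ its nonzero elements act through the theta group of $P_x^{-1}\otimes\cL$. Their squares are therefore scalars, and their commutators are given by the Weil pairing \cite[\S23]{mumfordav}. The Weil pairing of $L_I$ and $L_{I'}$ is $(-1)^{|I\cap I'|}$. Over $\mathbb C$ this is \cite[IIIa, \S6]{mumfordtata}, and the general case follows because the pairing is locally constant in families.

Choose a basis $\eta_1,\dots,\eta_{2g}$ of the $2$-torsion subgroup. The algebra $\mathcal C$ is generated by the corresponding summands, subject only to their squaring maps to $\cO_C$ and their commutation signs. Choose isomorphisms from these summands to the $\mathcal E_{\eta_i}$, and rescale them by constants so that they respect the squaring maps. They then extend to a homomorphism $\sEnd\cF\cong\mathcal C\to\sEnd R$.

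By Morita theory and a comparison of ranks, $R\cong\cF\otimes\alpha$ for a line bundle $\alpha$, and $\deg\alpha=0$ by \eqref{eq:chi}. So $\cF$ is the Raynaud bundle of $\tau_\alpha^*\cL$.
\end{proof}

Corollary \ref{cor:orthogonal} with $n=2$ now says that $X$ carries an Ulrich bundle of rank $r2^{g-2}$, corresponding to a stable bundle on $C$, if and only if $r\ge2$ and $rg$ is even. This recovers, in every characteristic other than $2$, the list of ranks conjectured in \cite{es} and established in \cite{jlm}. In addition Corollary \ref{cor:minimal} describes all Ulrich bundles of the minimal rank $2^{g-1}$. They correspond to the bundles $G$ of rank two and degree $g-2$ on $C$ which have no line subbundle of degree $\ge0$ and satisfy $\Delta(G)\otimes\cL^{-1}\notin W_{g-1}$.

\end{document}
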